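\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate,slashed}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ini}{\mathcal I}
\newcommand{\Dec}{\mathcal I^{\geq}}
\newcommand{\Decstr}{\mathcal I^{>}}
\newcommand{\Inv}{\mathcal I^{\mathrm{inv}}}
\newcommand{\Rf}{\mathcal R_0}
\newcommand{\Rpar}{\mathcal R_{\parallel}}
\newcommand{\maZ}{\mathcal Z}
\newcommand{\maB}{\mathcal B}
\newcommand{\maC}{\mathcal C}
\newcommand{\maF}{\mathcal F}
\newcommand{\maN}{\mathcal N}
\newcommand{\maU}{\mathcal U}
\newcommand{\maX}{\mathcal X}
\newcommand{\olg}{\overline g}
\newcommand{\olna}{\overline\nabla}
\newcommand{\olDirac}{\overline{\slashed D}}
\newcommand{\oladiff}{\overline\alpha\text{-}\mathrm{diff}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
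\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Dominant energy condition, spinors and Ricci-flat products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(g,K)$ be an initial data set on a closed connected spin manifold $M$ which satisfies the dominant energy condition. We show that its Dirac--Witten operator has a kernel if and only if $(M,g,K)$ is a spacelike graph in a product $(\RR\times M,-dt^2+h)$, where $h$ carries a parallel spinor. In particular, $\pi_1(M)$ is then virtually abelian, as expected by Ammann and Gl\"ockle. We then compare the spaces of initial data sets satisfying the strict and the weak dominant energy condition. On any closed manifold, spin or not, they are homotopy equivalent once the graphs in Ricci-flat products are removed. Putting back the graphs that carry a parallel spinor amounts to attaching a suspension at two points. As a consequence, the Lorentzian index difference extends to the homotopy groups $\pi_k$, $k\geq1$, of the larger space on every closed spin manifold. We also prove the conjecture of Ammann and Gl\"ockle on the topology of closed manifolds with a lightlike generalized initial data triple.
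\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Motivation for comparing the strict and the weak condition}
On a closed manifold, the gap between positive and non-negative scalar curvature is caused by Ricci-flat metrics. By an observation of Bourguignon, every other metric of non-negative scalar curvature can be perturbed to one of positive scalar curvature. Schick and Wraith \cite{SW} showed that the homotopy classes of positive scalar curvature metrics detected by index theory survive the passage to non-negative scalar curvature.

In general relativity, the corresponding objects are the space $\Dec(M)$ of initial data sets $(g,K)$ satisfying the dominant energy condition (DEC) $\rho\geq|j|$, and its subspace $\Decstr(M)$ where $\rho>|j|$. The larger space is the physically relevant one, since it contains the vacuum data. The smaller one is accessible to index theory. For a closed spin manifold $M$ of dimension $n$, Gl\"ockle \cite{Gl} used the Dirac--Witten operator $\olDirac$ to construct an index difference
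\[
\oladiff\colon\pi_k(\Decstr(M))\longrightarrow\KO^{-n-k}(\mathrm{pt}),
\]
and he showed that it is often non-trivial.

To pass to $\Dec(M)$ one has to understand the kernel of $\olDirac$. The main theorem of Ammann and Gl\"ockle \cite{AG} says that, under DEC, a kernel can only occur if $\pi_1(M)$ is virtually solvable of derived length at most $2$. They expected ``virtually abelian'' to be true \cite[Rem.~5.24]{AG}. They extended $\oladiff$ to $\Dec(M)$ for those manifolds on which the topology forbids a kernel \cite[Cor.~6.16]{AG}.

The difficult case is that of a lightlike spinor in the kernel. It defines a foliation of $M$ of codimension one, whose leaves are either all compact or all dense. For compact leaves, Ammann, Gl\"ockle and Kr\"oncke \cite[Sec.~5]{AGK} recently proved that DEC forces the associated spacetime to be vacuum and locally a product. To our knowledge the case of dense leaves has remained open. Also, the topological hypothesis of \cite{AG} is still needed in the recent work of Gicquaud and Gl\"ockle \cite{GG} on vacuum initial data.

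\subsection{Results of this article}
Let $M$ be closed and connected, of dimension $n\geq2$. We call $(g,K)$ \emph{product data} if it is induced on a spacelike graph in $(\RR\times M,-dt^2+h)$, with $h$ Ricci-flat. Let $\maZ(M)$ be the space of product data, $\Rf(M)$ the space of Ricci-flat metrics, and, if $M$ is spin, $\Rpar(M)$ the space of metrics with a non-zero parallel spinor.

Our first result, Theorem~\ref{thm:kernel}, determines the kernel completely. For $(g,K)\in\Dec(M)$ we have
\[
\ker\olDirac\neq0\quad\Longleftrightarrow\quad (g,K)\text{ is product data with }h\in\Rpar(M).
\]
No assumption on the leaves is made. Thus a kernel occurs somewhere in $\Dec(M)$ if and only if $\Rpar(M)\neq\emptyset$, and then $\pi_1(M)$ is virtually abelian. Without DEC, Ammann and Gl\"ockle conjectured a description, up to finite coverings, of the closed manifolds with a lightlike generalized initial data triple \cite[Conj.~5.14]{AG}. We prove it in Theorem~\ref{thm:conj}, starting from their structure theorem.

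Our second result needs no spinors. By Theorem~\ref{thm:away}, the inclusion
\[
\Decstr(M)\hookrightarrow\Dec(M)\setminus\maZ(M)
\]
is a homotopy equivalence. So if $M$ has no Ricci-flat metric, then $\Decstr(M)$ and $\Dec(M)$ have the same homotopy type. This goes beyond the classes seen by index theory.

Third, we determine the contribution of the product data, see Theorem~\ref{thm:attach}. If no Ricci-flat metric on $M$ is a limit of metrics of positive scalar curvature, the answer is
\[
\Dec(M)\simeq\Decstr(M)\cup_{S^0}S\Rf(M),
\]
where the two poles of the suspension are attached to the components of expanding and of contracting initial data. For the product data with a parallel spinor, the corresponding statement holds unconditionally. This allows us to remove the topological hypothesis from \cite[Cor.~6.16]{AG}: on \emph{every} closed connected spin manifold, $\oladiff$ factors through $\pi_k(\Dec(M))$ for all $k\geq1$, see Corollary~\ref{cor:index}. This includes simply connected Calabi--Yau manifolds of dimension $8l+6$, for which such an extension was not expected in \cite[Sec.~1.2]{AG}. For $k=0$ it fails in general, and Corollary~\ref{cor:pi0} says exactly when the expanding and the contracting component merge.

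Let us indicate where the methods come from. The first two results rest on a splitting theorem for spacetimes with a causal Killing field, Theorem~\ref{thm:split}. We deduce it from Galloway's version \cite{Ga} of the Lorentzian splitting theorem. Obtaining a splitting from the absence of observer horizons is a classical strategy in the context of Bartnik's conjecture, see \cite{Ba}. Unlike that conjecture, for which a proof has just been announced \cite{Bproof}, and unlike the result of Galloway and Vega \cite{GV} on timelike symmetries, our theorem has no completeness assumption. That data which cannot be improved to strict DEC lie in a null fluid spacetime with a Killing field was discovered by Huang and Lee \cite{HL}, building on Corvino and Huang \cite{CH}. The length of such Killing fields was studied by Hirsch and Huang \cite{HH}. For the third result we use Jang's equation and the identity of Schoen and Yau \cite{SY}. The local picture we find resembles the cone singularities of the vacuum constraint set in \cite{AMM}.

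\subsection{Structure of the article}
Section~\ref{sec:prelim} fixes notation and collects facts about the constraint map, product data and Ricci-flat metrics. The splitting theorem is proved in Section~\ref{sec:split} and applied to the Dirac--Witten operator in Section~\ref{sec:kernel}. In Section~\ref{sec:deform} we deform initial data from weak to strict DEC, first away from the product data and then close to them. The consequences for homotopy groups are drawn in Section~\ref{sec:homotopy}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $M$ is a closed connected manifold of dimension $n\geq2$. Spaces of tensor fields carry the $C^\infty$-topology. They are metrizable, so partitions of unity exist on all their subsets. We put $\Delta=\tr\nabla^2$. Norms, traces and derivatives refer to $g$ unless indicated otherwise, and $\nabla f$ is the gradient of $f$.

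\subsection{Dominant energy condition}
Let $\Ini(M)$ be the space of pairs $x=(g,K)$ of a Riemannian metric and a symmetric $2$-tensor. On a spacelike hypersurface with future unit normal $e_0$, our convention is $\olna_XY=\nabla_XY+K(X,Y)e_0$. The components $\rho=\Ein(e_0,e_0)$ and $j=\Ein(e_0,\cdot)|_{TM}$ of the Einstein tensor are then
\[
2\rho=\scal^g+(\tr K)^2-|K|^2,\qquad j=\divg K-d\tr K .
\]
These formulas define $\rho$ and $j$ on all of $\Ini(M)$. The subspaces $\Dec(M)$ and $\Decstr(M)$ are given by $\rho\geq|j|$ and $\rho>|j|$.

Fix a metric $g_0$, and let $b_g\colon(TM,g_0)\to(TM,g)$ be the unique isometry that is symmetric and positive definite. The \emph{constraint map} is
\[
\Phi\colon\Ini(M)\to C^\infty(M)\oplus\Omega^1(M),\qquad\Phi(g,K)=(\rho,j\circ b_g).
\]
Let $\maC$ be the convex cone of all $(a,\xi)$ with $a\geq|\xi|_{g_0}$ and $\maC^\circ$ its interior. Then $\Dec(M)=\Phi^{-1}(\maC)$ and $\Decstr(M)=\Phi^{-1}(\maC^\circ)$.

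\subsection{Killing developments}
A function $N$ and a vector field $X$ form a \emph{lapse-shift pair}, written $W=Ne_0+X$. For $x=(g,K)$ it defines the functional
\[
\la W,(a,\xi)\ra_x=\int_M\bigl(Na+\xi(b_g^{-1}X)\bigr)\dvol^g .
\]
If $N>0$, the \emph{Killing development} of $(g,N,X)$ is $\RR\times M$ with the metric
\[
\olg=-(N^2-|X|^2)\,dt^2+dt\otimes X^\flat+X^\flat\otimes dt+g .
\]
It has the Killing field $V=\partial_t=Ne_0+X$. The data induced on each slice $\{t\}\times M$ are $(g,K)$, where
\begin{equation}\label{eq:KID}
\mathcal L_Xg=-2NK .
\end{equation}
The next lemma is essentially due to Moncrief \cite{Mo} for vacuum data and to Huang and Lee \cite{HL} in general. We include a proof in our normalization.

\begin{lemma}\label{lem:KID}
Let $x=(g,K)\in\Ini(M)$.
\begin{enumerate}[{\rm(1)}]
\item A distributional lapse-shift pair that annihilates $\im d\Phi_x$ is smooth and satisfies \eqref{eq:KID}. It is zero if its $1$-jet vanishes at one point.
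\item Let $W$ be a smooth lapse-shift pair with $N>0$ satisfying \eqref{eq:KID} and
\begin{equation}\label{eq:align}
j=-\rho N^{-1}X^\flat,\qquad\rho\,(N^2-|X|^2)=0 .
\end{equation}
Then $W$ annihilates $\im d\Phi_x$ if and only if its Killing development satisfies $\ric^{\olg}=\rho N^{-2}\,V^\flat\otimes V^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integration by parts gives
\begin{equation}\label{eq:Kvar}
\la W,d\Phi_x(0,\dot K)\ra_x=-\int_M\bigl\la NK+\tfrac12\mathcal L_Xg,\ \dot K-(\tr\dot K)g\bigr\ra\dvol^g,
\end{equation}
which implies \eqref{eq:KID}. Differentiating \eqref{eq:KID} expresses $\nabla^2X$ linearly by the $1$-jet of $W$, as for Killing fields. For a variation $\dot g$, the only second order term of $d\Phi_x$ is $\frac12(\divg\divg\dot g-\Delta\tr\dot g)$ in the first component. So $\nabla^2N-(\Delta N)g$, and hence $\nabla^2N$, is a linear expression in the $1$-jet as well. Thus the $1$-jet of $W$ is parallel for a smooth linear connection, and the claims follow.

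(2) For fixed $N$ and $X$ consider $H=\int_M(N\rho+j(X))\dvol^g$ as a function on $\Ini(M)$. If $K$ is determined from $g$ by \eqref{eq:KID}, then
\[
H=\frac12\int_MN\bigl(\scal^g+|K|^2-(\tr K)^2\bigr)\dvol^g
=\frac12\int_{(\RR/\ZZ)\times M}\scal^{\olg}\dvol^{\olg},
\]
by integration by parts and the ADM form of the Einstein--Hilbert action. By \eqref{eq:Kvar}, the $K$-derivative of $H$ vanishes at $x$. Hence
\[
dH_x(\dot g,\dot K)=-\frac12\int_MN\la\Ein|_{TM},\dot g\ra\dvol^g .
\]
By \eqref{eq:align} the integrand of $H$ vanishes at $x$, so the variation of the volume element does not contribute to $dH_x$. Differentiating $g(b_g\cdot,b_g\cdot)=g_0$ gives $g(\dot b_gb_g^{-1}X,X)=-\frac12\dot g(X,X)$. Therefore
\begin{align*}
\la W,d\Phi_x(\dot g,\dot K)\ra_x&=dH_x(\dot g,\dot K)+\int_Mj(\dot b_gb_g^{-1}X)\dvol^g\\
&=-\frac12\int_MN\bigl\la\Ein|_{TM}-\rho N^{-2}X^\flat\otimes X^\flat,\ \dot g\bigr\ra\dvol^g .
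\end{align*}
By \eqref{eq:align}, the tensor $\rho N^{-2}V^\flat\otimes V^\flat$ is trace-free, and it agrees with $\Ein$ whenever one argument is $e_0$. This proves (2).
\end{proof}

\subsection{Product data and Jang's equation}
Given $x=(g,K)$ and $f\in C^\infty(M)$, we set
\begin{equation}\label{eq:jangvars}
h=g+df^2,\qquad\gamma=\sqrt{1+|df|^2},\qquad K_f=\gamma^{-1}\nabla^2f,\qquad\kappa=K-K_f .
\end{equation}
The graph of $f$ in $(\RR\times M,-dt^2+h)$ has the induced data $(g,K_f)$, and along it
\[
e_0=\gamma(\partial_t+\grad^hf),\qquad\partial_t=\gamma e_0-\nabla f,\qquad\dvol^h=\gamma\,\dvol^g .
\]

\begin{definition}
We call $x$ \emph{product data} if there is an $f$ with $\kappa=0$ and $\ric^h=0$. The space of product data is denoted by $\maZ(M)$.
\end{definition}

Product data are vacuum data, that is, $\Phi=0$ on $\maZ(M)$. Fix a point $p_0\in M$.

\begin{lemma}\label{lem:jang}
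Let $\maU$ be the set of all $x\in\Ini(M)$ for which there is an $f$ with $f(p_0)=0$ such that $\tau\coloneqq\tr^h\kappa$ is constant on $M$. Then $\maU$ is open, and $f$ and $\tau$ are unique and depend continuously on $x\in\maU$.
\end{lemma}

\begin{proof}
The expression $\tr^h\kappa$ is quasilinear elliptic in $f$ and contains only derivatives of $f$. So the difference $\phi$ of two solutions satisfies $L\phi=c$, where $c$ is a constant and $L$ is linear elliptic without a term of order zero. Evaluating at a maximum and at a minimum gives $c=0$, and then $\phi=0$ by the strong maximum principle. In the same way the linearization
\[
\{\phi\in C^{k+2,\alpha}\mid\phi(p_0)=0\}\oplus\RR\to C^{k,\alpha},\qquad(\phi,c)\mapsto L\phi-c,
\]
is injective. It has index zero, so it is invertible. The claim follows from the implicit function theorem, applied for each $k$, and elliptic regularity.
\end{proof}

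For $x\in\maU$ we always use this $f$ in \eqref{eq:jangvars}, and we write $f_x$, $h_x$, $\tau(x)$ if needed. For $\maB\subseteq\Rf(M)$ let $\maZ(\maB)=\{z\in\maZ(M)\mid h_z\in\maB\}$. The lemma gives a homeomorphism
\begin{equation}\label{eq:Zparam}
\maZ(\maB)\cong\{(h,f)\mid h\in\maB,\ f(p_0)=0,\ |df|_h<1\}.
\end{equation}
By scaling $f$ we see that $\maZ(\maB)$ deformation retracts onto $\{(h,0)\mid h\in\maB\}\cong\maB$.

\subsection{Ricci-flat metrics}
Let $\lambda(h)$ be the lowest eigenvalue of $-4\Delta^h+\scal^h$, and $u>0$ the eigenfunction of $L^2$-norm one. The eigenvalue is simple, so $\lambda$ is smooth on the space of $C^m$-metrics for $m\geq3$, and $u$ depends continuously on $h$. By \cite[Sec.~1]{Pe},
\begin{equation}\label{eq:dlambda}
d\lambda_h(k)=-\int_M\la\ric^h-2\nabla^hd\log u,\ k\ra_h\,u^2\dvol^h .
\end{equation}

\begin{definition}
A Ricci-flat metric is \emph{scalar-rigid} if it is not a limit of metrics of positive scalar curvature.
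\end{definition}

This holds if and only if $\lambda\leq0$ on a neighborhood of the metric. Indeed, $\scal^h>0$ implies $\lambda(h)>0$. Conversely, the scalar curvature of $u^{4/(n-1)}h$ is a positive multiple of $\lambda(h)+\frac4{n-1}|d\log u|_h^2$, and $u$ is constant if $h$ is Ricci-flat.

\begin{proposition}\label{prop:ricciflat}
The space $\Rf(M)$ is an absolute neighborhood retract (ANR). If $M$ is spin, then $\Rpar(M)$ is open and closed in $\Rf(M)$ and consists of scalar-rigid metrics.
\end{proposition}

\begin{proof}
This combines known results. By Ebin's slice theorem, the space of metrics is locally the product of an open subset of a diffeomorphism orbit and a slice. By Koiso's theorem, the Ricci-flat metrics in a small slice form a real analytic subset of a finite-dimensional submanifold; see \cite[Ch.~12]{Be} for both theorems. Analytic sets can be triangulated. So $\Rf(M)$ is locally a retract of an open subset of a Fr\'echet space, and hence an ANR. It is also locally connected by piecewise smooth paths.

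Along such paths the existence of a parallel spinor is preserved \cite[Cor.~3]{AKWW}. Metrics in $\Rpar(M)$ are linearly stable \cite{DWW}, and their infinitesimal Ricci-flat deformations are integrable \cite[proof of Cor.~4]{AKWW}. A Ricci-flat metric with these two properties is a local maximum of $\lambda$ by \cite[Thm.~A]{Ha}. For $n=2$ the last assertions follow directly from the Gauss--Bonnet theorem and the description of flat tori.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Splitting of Killing developments}\label{sec:split}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The goal of this section is the following theorem.

\begin{theorem}\label{thm:split}
Let $(\RR\times M,\olg)$ be the Killing development of $(g,N,X)$, where $N>0$ and $N\geq|X|$. Assume that
\[
\ric^{\olg}=\mu\,V^\flat\otimes V^\flat,\qquad\mu\geq0,\qquad\mu\,\olg(V,V)=0 .
\]
Then $V$ is parallel, and the data $(g,K)$ induced on $\{0\}\times M$ are product data.
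\end{theorem}

We keep these assumptions for the whole section.

\subsection{The Killing field is parallel}
Consider the $2$-form $F=\olna V^\flat$ and the function $\nu=\frac12\olg(V,V)\leq0$. As $V$ is Killing, $\olna^2_{Y,Y'}V=\overline R(Y,V)Y'$. Since $\ric^{\olg}(V,\cdot)=0$, it follows that
\begin{equation}\label{eq:maxwell}
dF=0,\qquad\divg^{\olg}F=0,\qquad\Box\nu=\olg(F,F).
\end{equation}
Here and below we use the tensor norm on $2$-forms, and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$.

\begin{lemma}\label{lem:length}
The function $\nu$ is constant. If $\nu<0$, then $F=0$. If $\nu=0$, then $F=V^\flat\wedge\beta$ for a $t$-independent $1$-form $\beta$ with $\beta(e_0)=\beta(X)=0$.
\end{lemma}

\begin{proof}
Let $E=F(\cdot,e_0)|_{TM}$ and $B=F|_{TM}$. On $M$ we have
\[
d\nu=NE+B(\cdot,X),\qquad\divg E=(\divg^{\olg}F)(e_0)=0,\qquad\olg(F,F)=|B|^2-2|E|^2 .
\]
Thus $\int_M\la E,d\nu\ra\dvol^g=0$. Integrating the last equation of \eqref{eq:maxwell} over $(\RR/\ZZ)\times M$ gives $\int_MN(|B|^2-2|E|^2)\dvol^g=0$. Together,
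\begin{align*}
0&=\int_M\bigl(4\la E,d\nu\ra+N|B|^2-2N|E|^2\bigr)\dvol^g\\
&=\int_M\frac1N\Bigl(2|d\nu|^2+(N^2-|X|^2)|B|^2+\bigl(|X|^2|B|^2-2|B(\cdot,X)|^2\bigr)\Bigr)\dvol^g .
\end{align*}
The last bracket equals $|X|^2$ times the squared norm of $B|_{X^\perp}$. So all three summands are non-negative, and they vanish. Hence $\nu$ is constant. If $\nu<0$, then $B=0$ and thus $E=0$. If $\nu=0$, then $|X|=N>0$ and $B=X^\flat\wedge\beta$ for a unique $\beta\in\Omega^1(M)$ with $\beta(X)=0$. Now $d\nu=0$ yields $E=N\beta$. Extending $\beta$ by $\beta(e_0)=0$ we get $F=V^\flat\wedge\beta$.
\end{proof}

In the lightlike case we will meet the equations of a static degenerate horizon. Their rigidity on compact and on complete manifolds is known from \cite{CRT,Ca}. Here the compactness of $M$ allows a short argument, whether or not the leaves are compact.

\begin{lemma}\label{lem:parallel}
The vector field $V$ is parallel.
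\end{lemma}

\begin{proof}
We may assume $\nu=0$. Then $dX^\flat=2X^\flat\wedge\beta$, so $X^\perp\subset TM$ is tangent to a foliation $\maF$. From $0=dF=-V^\flat\wedge d\beta$ we see that $\beta$ is closed along the leaves. Let $L$ be the null normal of the leaves in $\RR\times M$ with $\olg(L,V)=-1$. For $Y\in T\maF$ we have $\olna_YV=-\beta(Y)V$. Hence the second fundamental form of a leaf takes values in $\RR V$, and it drops out of the Gauss equation. Moreover,
\[
\olg(\overline R(Y,V)Y,L)=(\olna_YF)(Y,L)=(\nabla^{\maF}_Y\beta)(Y)-\beta(Y)^2 .
\]
So $0=\ric^{\olg}(Y,Y)=\ric^{\maF}(Y,Y)+2\olg(\overline R(Y,V)Y,L)$ gives
\[
\ric^{\maF}=2\beta\otimes\beta-2\nabla^{\maF}\beta .
\]
Differentiating $F(V,\cdot)=0$ yields $(\olna_LF)(V,L)=\olg(\olna_LV,\olna_LV)=|\beta|^2$. With an orthonormal basis $(e_i)$ of $T\maF$ we obtain
\[
0=(\divg^{\olg}F)(L)=\sum_i(\olna_{e_i}F)(e_i,L)-(\olna_LF)(V,L)=\divg^{\maF}\beta-2|\beta|^2 .
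\]
Bochner's formula on the leaves now reads
\[
\tfrac12\Delta^{\maF}|\beta|^2=|\nabla^{\maF}\beta|^2+\la\beta,d|\beta|^2\ra+2|\beta|^4 .
\]
At a maximum of $|\beta|^2$ on $M$ this forces $\beta=0$. Thus $F=0$.
\end{proof}

\subsection{Construction of a timelike line}
A causal curve can be parametrized by $t$, and then its projection to $M$ has speed at most $2\max N$. So every slice is a Cauchy hypersurface, and $\olg$ is globally hyperbolic.

\begin{lemma}\label{lem:horizon}
There is a $t_0>0$ such that, for all $p,q\in M$, the point $(t_0,q)$ lies in the chronological future of $(0,p)$.
\end{lemma}

\begin{proof}
The chronological relation is open, and it is preserved when $t_0$ increases, because $V$ is causal. By compactness it suffices to treat a single pair $p,q$. Let $c\colon[0,1]\to M$ be a smooth path from $p$ to $q$. If $V$ is timelike, then $s\mapsto(t_0s,c(s))$ is timelike for large $t_0$. If $V$ is lightlike, the same is true provided that $\theta(\dot c)<0$ everywhere, where $\theta=X^\flat$.

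To arrange this, note that $\theta$ is closed by Lemma~\ref{lem:parallel}. It has no zeros, so it is not exact. After adding loops to $c$ we may thus assume $a\coloneqq\int_c\theta<0$. The flow $\psi_r$ of $X/|X|^2$ preserves $\theta$. Put
\[
r(s)=as-\int_0^s\theta(\dot c),\qquad\tilde c(s)=\psi_{r(s)}(c(s)).
\]
Then $r(0)=r(1)=0$, so $\tilde c$ joins $p$ to $q$, and $\theta(\dot{\tilde c})=a<0$.
\end{proof}

We now use Galloway's theorem \cite{Ga}: a connected globally hyperbolic spacetime with $\ric\geq0$ on timelike vectors, which contains a complete timelike geodesic that is maximizing between any two of its points, is isometric to a product $(\RR\times S,-dr^2+h)$.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By global hyperbolicity the Lorentzian distance $d$ is continuous. So Lemma~\ref{lem:horizon} gives
\[
\delta\coloneqq\min_{p,q\in M}d\bigl((0,p),(t_0,q)\bigr)>0 .
\]
For large $i$ let $c_i$ be a maximizing geodesic from $(-i,p_0)$ to $(i,p_0)$. We parametrize it such that $c_i(0)\in\{0\}\times M$ and $\dot c_i(0)$ is a unit vector for $dt^2+g$. A subsequence of these vectors converges to a non-zero causal vector. Let $c$ be the inextendible geodesic with this initial velocity. Every compact segment of $c$ is a limit of segments of the $c_i$, and hence it is maximizing. The geodesic $c$ meets every slice, and its length between $t=kt_0$ and $t=(k+1)t_0$ is at least $\delta$ for all $k\in\ZZ$. Thus $c$ is timelike and complete.

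As $\mu\geq0$, Galloway's theorem applies. In the product we have $0=\ric^{\olg}(\partial_r,\partial_r)=\mu\,\olg(V,\partial_r)^2$. Hence $\mu=0$, and $h$ is Ricci-flat. The spacelike Cauchy hypersurface $\{0\}\times M$ meets each line $\RR\times\{s\}$, $s\in S$, exactly once and transversally. So it is a graph over $S\cong M$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The kernel of the Dirac--Witten operator}\label{sec:kernel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $M$ is spin. Fix a non-zero module over the Clifford algebra $\mathrm{Cl}_{n,1}$. An initial data set determines an associated hypersurface spinor bundle $\overline\Sigma M$ with a connection $\olna$. If the data are induced from a spacetime, these are the restrictions of its spinor bundle and its spin connection \cite[Sec.~4.1]{AG}. The Dirac--Witten operator is $\olDirac=\sum_{i=1}^ne_i\cdot\olna_{e_i}$. It is elliptic and formally self-adjoint.

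\subsection{From the kernel to product data}
We need two facts from \cite{AG}. First, under DEC the kernel of $\olDirac$ is the space of $\olna$-parallel spinors \cite[Thm.~5.1]{AG}. Second, let $\varphi\neq0$ be $\olna$-parallel. Its \emph{Dirac current} $V$ is defined by $\olg(V,Y)=-\la\!\la Y\cdot\varphi,\varphi\ra\!\ra$, using the invariant indefinite product. Then $V$ is nowhere zero and future causal, its Killing development induces $(g,K)$, and $\varphi$ extends to a parallel spinor on the development with Dirac current $\partial_t$ \cite[Lem.~4.1, Lem.~4.3, Thm.~4.5]{AG}.

\begin{theorem}\label{thm:kernel}
Let $M$ be a closed connected spin manifold and $x=(g,K)\in\Dec(M)$. Then $\ker\olDirac\neq0$ if and only if $x\in\maZ(\Rpar(M))$, that is, if and only if
\[
g=h-df^2,\qquad K=\frac{\nabla^hdf}{\sqrt{1-|df|_h^2}}
\]
for a metric $h$ with a non-zero parallel spinor and a function $f$ with $|df|_h<1$. In this case $h$ and $df$ are unique, $\rho=0$, $j=0$, and $\ker\olDirac$ consists of the restrictions of the parallel spinors of $(\RR\times M,-dt^2+h)$.
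\end{theorem}

\begin{proof}
Let $0\neq\varphi\in\ker\olDirac$, and extend it to a parallel spinor on the Killing development. Then $\Ric(Y)\cdot\varphi=0$ for all $Y$. Multiplying once more by $\Ric(Y)$ shows that this vector is null, and taking the product with $\varphi$ shows that it is orthogonal to $V$. So it vanishes if $V$ is timelike, and it is a multiple of $V$ if $V$ is lightlike. By symmetry, $\ric^{\olg}=\mu V^\flat\otimes V^\flat$ with $\mu\,\olg(V,V)=0$. Hence $\scal^{\olg}=0$ and $\mu N^2=\rho\geq0$. Theorem~\ref{thm:split} shows that $x\in\maZ(M)$.

For any $x\in\maZ(M)$, the spinor bundle of $(\RR\times M,-dt^2+h_x)$ and its connection are pulled back from $M$. So the parallel spinors along the graph, the parallel spinors on the product, and the parallel spinors of $(M,h_x)$ for the given module all correspond to each other. After complexification, the module is a sum of (half-)spin representations of $\mathrm{Spin}(n)$ in which each of them occurs. Therefore these spaces are non-zero if and only if $h_x\in\Rpar(M)$. Uniqueness follows from Lemma~\ref{lem:jang}.
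\end{proof}

With the Cheeger--Gromoll theorem \cite{CG} we obtain the statement expected in \cite[Rem.~5.24]{AG}, together with a converse.

\begin{corollary}\label{cor:abelian}
The Dirac--Witten operator is invertible on all of $\Dec(M)$ if and only if $\Rpar(M)=\emptyset$. Otherwise $M$ is finitely covered by the product of a torus and a closed simply connected manifold with a parallel spinor, and $\pi_1(M)$ is virtually abelian.
\end{corollary}

\begin{example}
The three-dimensional Heisenberg manifold has a solvable fundamental group of derived length $2$, and it carries the structures discussed in the next subsection with dense leaves \cite[Ex.~5.9]{AG}. By the corollary, its Dirac--Witten operator is nevertheless invertible under DEC.
\end{example}

\subsection{Lightlike generalized initial data triples}
We now drop the energy condition. A \emph{lightlike generalized initial data triple} on $M$ consists of $(g,K)\in\Ini(M)$ and a non-zero $\olna$-parallel spinor on the universal covering, whose Dirac current is lightlike and descends to $M$. The orthogonal complement of its shift is tangent to a foliation of $M$.

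A \emph{lightlike initial data manifold} \cite[Def.~5.12]{AG} is the spin mapping torus of a map $\phi\times A$ of $P\times T^\ell$. Here $P$ is closed and simply connected, $A\in\SL(\ell,\ZZ)$, the torus has the spin structure with parallel spinors, and $\phi$ is a spin diffeomorphism such that $h$ and $\phi^*h$ are joined by a path in $\Rpar(P)$ for some $h$. The following is \cite[Conj.~5.14]{AG}.

\begin{theorem}\label{thm:conj}
A closed connected spin manifold with a lightlike generalized initial data triple is finitely covered by a lightlike initial data manifold.
\end{theorem}

\begin{proof}
For compact leaves this is \cite[Thm.~5.15]{AG}. For non-compact leaves, \cite[Thm.~5.19]{AG} provides a finite covering of $M$ by $P\times\mathcal T$ with the following properties.
\begin{itemize}
\item $P$ is closed and simply connected, and $\Rpar(P)\neq\emptyset$.
\item $\pi\colon\mathcal T\to B$ is a principal $T^m$-bundle over a closed manifold $B$ that is homotopy equivalent to a torus $T^r$.
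\item $B$ carries a closed $1$-form $\theta$ without zeros whose period map $\pi_1(B)\to\RR$ is injective.
\item The leaves of $\ker\pi^*\theta$ are flat for the induced metric. The torus $T^m$ acts on them isometrically, and all orbit maps induce the same metric on $T^m$.
\end{itemize}
The fundamental vector fields are Killing fields of constant length on flat manifolds. By Bochner's formula they are parallel along the leaves. So the orthogonal complements of the orbits define a flat connection over each leaf of $\ker\theta$. Extend it to a connection on $\mathcal T$. Its curvature forms vanish on $\ker\theta$, and hence the Chern classes $c_1,\dots,c_m\in H^2(B;\ZZ)$ of the circle factors satisfy
\[
[\theta]\wedge c_a=0\quad\text{in }H^*(B;\RR)=\Lambda^*(\RR^r)^* .
\]
Suppose $c_a\neq0$. Then $c_a=[\theta]\wedge\alpha$ for some $\alpha$. Its kernel is a rational subspace of $\RR^r$ of codimension $2$, contained in $\ker[\theta]$. But $\ker[\theta]\cap\ZZ^r=0$, so $r=2$. In this case $B=T^2$, and $\mathcal T$ is the mapping torus of the linear map $(y,s)\mapsto(y+sc,s)$ of $T^m\times S^1$, where $c=\pm(c_1,\dots,c_m)\in\ZZ^m$.

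Otherwise $\mathcal T=T^m\times B$, and we claim that $B$ is finitely covered by a standard torus. This is clear for $r\leq2$. For $r\geq5$ it holds up to homeomorphism by \cite{HW}, and then up to diffeomorphism by Davis' appendix to \cite{FKS}. For $r=3,4$, Tischler's theorem \cite{Ti} shows that $B$ fibers over $S^1$, and we may take the fiber connected. The fiber is aspherical with fundamental group $\ZZ^{r-1}$. The monodromy acts trivially on this group, as $\pi_1(B)$ is abelian. So the fiber is $T^{r-1}$ and the monodromy is isotopic to the identity; for $r=4$ this uses the Poincar\'e conjecture and \cite{Wa}. The claim follows.

In both cases $M$ is finitely covered by the mapping torus of a map $\mathrm{id}_P\times A$. Fiberwise multiplication by $2$ on the torus defines a further covering, on which the torus has the required spin structure. The spin structure of this covering comes from one of the two lifts of the gluing map. So it is a lightlike initial data manifold, with a constant path in $\Rpar(P)$.
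\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformations to the strict dominant energy condition}\label{sec:deform}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $M$ need not be spin.

\subsection{Deformations away from product data}

\begin{lemma}\label{lem:coker}
Let $z\in\maZ(M)$. The lapse-shift pairs annihilating $\im d\Phi_z$ are exactly the restrictions to the graph of $f_z$ of the vector fields $a\partial_t+Y$, with $a\in\RR$ and $Y$ parallel on $(M,h_z)$.
\end{lemma}

\begin{proof}
These are the parallel vector fields of the product. If one of them is future timelike, its Killing development is locally isometric to the product, so it annihilates $\im d\Phi_z$ by Lemma~\ref{lem:KID}(2). By linearity this holds for all of them. Conversely, let $W$ annihilate $\im d\Phi_z$. After adding a large multiple of $\partial_t$, it is future timelike. By Lemma~\ref{lem:KID} its Killing development is Ricci-flat. By Theorem~\ref{thm:split}, $W$ is parallel for the connection $\olna$ on $\RR e_0\oplus TM$. This connection depends only on $z$, so $W$ is also parallel along the graph in the product.
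\end{proof}

\begin{theorem}\label{thm:away}
Let $M$ be a closed connected manifold. Then $\maZ(M)$ is closed in $\Dec(M)$, and the inclusion $\Decstr(M)\hookrightarrow\Dec(M)\setminus\maZ(M)$ is a homotopy equivalence. In particular, $\Decstr(M)\simeq\Dec(M)$ if $M$ carries no Ricci-flat metric.
\end{theorem}

\begin{proof}
We first show that $x\in\Dec(M)$ lies outside $\maZ(M)$ if and only if
\begin{equation}\label{eq:improve}
\Phi(x)+d\Phi_x(v)\in\maC^\circ\quad\text{for some }v .
\end{equation}
If $x\in\maZ(M)$, then $\la\partial_t,\cdot\ra_x$ is positive on $\maC^\circ$ and vanishes on $\Phi(x)+\im d\Phi_x$, so \eqref{eq:improve} fails.

Conversely, assume that \eqref{eq:improve} fails. By the Hahn--Banach theorem there is a non-zero distributional lapse-shift pair $W$ which is non-negative on $\maC$ and vanishes on $\Phi(x)$ and on $\im d\Phi_x$. It is smooth by Lemma~\ref{lem:KID}(1), and thus $N\geq|X|$. At a zero of $N$, both $N$ and $X$ would vanish to second order, which is excluded by the same lemma. So $N>0$. The function $N\rho+j(X)$ is non-negative with integral zero, and hence it vanishes. Together with $\rho\geq|j|$ and $N\geq|X|$ this gives \eqref{eq:align}. By Lemma~\ref{lem:KID}(2) and Theorem~\ref{thm:split}, we have $x\in\maZ(M)$.

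Condition \eqref{eq:improve} is open in $x$, so $\maZ(M)$ is closed. It is also convex in $v$, so a partition of unity provides a continuous choice $v(x)$ on $\Dec(M)\setminus\maZ(M)$. Locally uniformly in $x$ we have, in the $C^0$-norm,
\[
\Phi(x+sv(x))=(1-s)\Phi(x)+s\bigl(\Phi(x)+d\Phi_x(v(x))\bigr)+O(s^2).
\]
Hence there is a continuous function $\varepsilon>0$ with $x+sv(x)\in\Decstr(M)$ for $0<s\leq\varepsilon(x)$. The homotopy $x+t\varepsilon(x)v(x)$, $t\in[0,1]$, preserves $\Decstr(M)$ and moves $\Dec(M)\setminus\maZ(M)$ into $\Decstr(M)$ for all $t>0$.
\end{proof}

\subsection{Estimates close to product data}
For functions $\phi$ and $a$, the densities $\rho'$, $j'$ of the data $(e^{2\phi}g,e^\phi(K+ag))$ are given by
\begin{align*}
e^{2\phi}\rho'&=\rho+(n-1)\bigl(a\tr K-\Delta\phi+\tfrac n2a^2-\tfrac{n-2}2|d\phi|^2\bigr),\\
e^{\phi}j'&=j+(n-1)\bigl(K(\nabla\phi,\cdot)+a\,d\phi-da\bigr).
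\end{align*}
For $x\in\maU$ and $s\in\RR$ we define
\[
x_s=\bigl(e^{2sf}g,\ e^{sf}(K+s\gamma g)\bigr).
\]
Using $\Delta f=\gamma\tr K_f$ and $d\gamma=K_f(\nabla f,\cdot)$ we get
\begin{equation}\label{eq:conf}
\Phi(x_s)=e^{-2sf}\bigl(\Phi(x)+s\ell_x+s^2q_x\bigr),
\end{equation}
where
\[
\ell_x=(n-1)\bigl(\gamma\tr\kappa,\ \kappa(\nabla f,b_g\cdot)\bigr),\qquad
q_x=(n-1)\bigl(\gamma^2+\tfrac{n-2}2,\ \gamma\,df\circ b_g\bigr)\in\maC^\circ .
\]
So $z_s\in\Decstr(M)$ for all $z\in\maZ(M)$ and $s\neq0$. We want to extend this deformation to nearby data, and for this we have to control the linear term $\ell_x$.

For $x\in\maU$, let $D$ and $G$ be the Levi-Civita connection and the Einstein tensor of $-dt^2+h$. Put
\[
\Pi=\kappa-(\tr\kappa)g,\qquad Q=\tfrac12\bigl((\tr\kappa)^2-|\kappa|^2\bigr).
\]
Expanding $K=K_f+\kappa$ gives $\rho=G(e_0,e_0)-\la\Pi,K_f\ra+Q$ and $j=G(e_0,\cdot)+\divg\Pi$. For a vector field $W=Ne_0+X$ along the graph of $f$, the tangential part of $DW$ is $NK_f+\nabla X$. Hence
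\begin{equation}\label{eq:master}
N\rho+j(X)=G(e_0,W)+\divg\bigl(\Pi(X,\cdot)\bigr)-\la\Pi,DW\ra+NQ .
\end{equation}

\begin{lemma}\label{lem:est}
Let $z\in\maZ(M)$ with $h_z$ scalar-rigid. There are constants $C$ and $m$ such that, for all $x\in\Dec(M)$ close to $z$ and all symmetric $2$-tensors $k$,
\[
\|\kappa\|_{L^2}\leq C|\tau|,\qquad\|\rho\|_{L^1}\leq C\tau^2,\qquad
\Bigl|\int_M\la\ric^h,k\ra_h\dvol^h\Bigr|\leq C|\tau|\,\|k\|_{C^m}.
\]
In particular, such an $x$ lies in $\maZ(M)$ if $\tau(x)=0$.
\end{lemma}

\begin{proof}
We first derive the Schoen--Yau identity \cite{SY} in the form we need. Put $e=\rho-\gamma^{-1}j(\nabla f)$ and $Z=\gamma^{-1}\Pi(\nabla f,\cdot)^\sharp$. By DEC, $e\geq(1-|df|/\gamma)\rho\geq0$. We have $G(e_0,\partial_t)=\frac\gamma2\scal^h$, so \eqref{eq:master} for $W=\partial_t$ becomes
\[
\scal^h=2e+2\divg^hZ-2Q .
\]
Choose a $g$-orthonormal basis with $\nabla f\in\RR e_1$, and let $\varsigma=\sum_{i\geq2}\kappa_{ii}$. Then
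\[
\tau=\gamma^{-2}\kappa_{11}+\varsigma,\qquad|Z|_h^2=(\gamma^2-1)\Bigl(\varsigma^2+\gamma^{-2}\sum_{i\geq2}\kappa_{1i}^2\Bigr),
\]
and therefore
\begin{align*}
-2Q-|Z|_h^2&=\gamma^{-2}\kappa_{11}^2+(1+\gamma^{-2})\sum_{i\geq2}\kappa_{1i}^2+\sum_{i,l\geq2}\kappa_{il}^2-\gamma^2\tau^2\\
&\geq\gamma^{-2}|\kappa|^2-\gamma^2\tau^2 .
\end{align*}
We insert this into $\lambda(h)=\int_M(4|du|_h^2+\scal^hu^2)\dvol^h$ and integrate by parts:
\[
\lambda(h)\geq\int_M\Bigl(|2\grad^hu-uZ|_h^2+\bigl(2e+\gamma^{-2}|\kappa|^2-\gamma^2\tau^2\bigr)u^2\Bigr)\dvol^h .
\]
For $x$ close to $z$ we have $\lambda(h)\leq0$, the function $\gamma$ is uniformly bounded, and $u$ is close to a positive constant. This gives the first two estimates, and also
\[
\|du\|_{L^2}\leq C|\tau|,\qquad\lambda(h)\geq-C\tau^2 .
\]

For some $m\geq3$ there is a $C^m$-ball around $h_z$ on which $\lambda\leq0$ and the second derivative of $\lambda$ is bounded. For $\|k\|_{C^m}=1$ and small $r>0$ we get
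\[
0\geq\lambda(h\pm rk)\geq-C\tau^2\pm r\,d\lambda_h(k)-Cr^2 .
\]
Letting $r$ tend to $|\tau|$ yields $|d\lambda_h(k)|\leq2C|\tau|\,\|k\|_{C^m}$ for all $k$. By \eqref{eq:dlambda},
\[
\int_M\la\ric^h,k\ra_h\dvol^h=-d\lambda_h(u^{-2}k)-2\int_M\la d\log u,\divg^hk\ra_h\dvol^h ,
\]
and the third estimate follows.
\end{proof}

The term $\ell_x$ has no pointwise sign. The next lemma gives it the sign of $\tau$, after a correction.

\begin{lemma}\label{lem:corr}
Let $z$ be as in Lemma~\ref{lem:est}. For $x\in\Dec(M)$ close to $z$ there is a variation $w(x)$ of the initial data, continuous in $x$ and zero for $x\in\maZ(M)$, such that
\[
\tau(x)\,\bigl(\ell_x+d\Phi_x(w(x))\bigr)\in\maC .
\]
\end{lemma}

\begin{proof}
The symbols $O$ and $o$ refer to $x\to z$ in $\Dec(M)$. By Lemma~\ref{lem:est}, $\|\ell_x\|_{L^2}=O(\tau)$. Let $\eta=c\,(\gamma,df\circ b_g)\in\maC^\circ$, evaluated at $z$, where $c$ is the mean value of $(n-1)\gamma^2$ with respect to $\dvol^g$ at $z$. We first show that
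\begin{equation}\label{eq:cokerest}
\la W,\ell_x-\tau\eta\ra_z=o(\tau)
\end{equation}
for each $W=a\partial_t+Y$ as in Lemma~\ref{lem:coker}.

Let $W_x=Ne_0+X$ be the restriction of $W$ to the graph of $f_x$, decomposed with respect to $-dt^2+h_x$. As $W_x\to W_z$, we have $\la W,\ell_x\ra_z=\la W_x,\ell_x\ra_x+o(\tau)$. For $W=\partial_t$ we find
\[
\la W_x,\ell_x\ra_x=(n-1)\int_M\bigl(\gamma^2\tr\kappa-\kappa(\nabla f,\nabla f)\bigr)\dvol^g=(n-1)\,\tau\int_M\gamma^2\dvol^g ,
\]
while $\la W,\eta\ra_z=c\operatorname{vol}(M,g_z)$. So \eqref{eq:cokerest} holds by the choice of $c$.

For $W=Y$, orthogonality to $\partial_t$ means $N\gamma+df(X)=0$. Hence $\la W,\eta\ra_z=0$ and $\la W_x,\ell_x\ra_x=(n-1)\int_M\Pi(\nabla f,X)\dvol^g$. Integrating \eqref{eq:master} for the vector field $fY$ gives
\[
\int_M\Pi(\nabla f,X)\dvol^g=\int_Mf\bigl(G(e_0,Y)-\la\Pi,DY\ra+NQ-N\rho-j(X)\bigr)\dvol^g .
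\]
By Lemma~\ref{lem:est} and DEC, the last three terms contribute $O(\tau^2)$. The second contributes $o(\tau)$, since $DY\to0$. The Einstein tensor $G^h=\ric^h-\frac12\scal^hh$ is divergence-free, so the first term contributes
\[
\int_Mf\,G^h(\grad^hf,Y)\dvol^h=-\frac14\int_M\la G^h,f^2\mathcal L_Yh\ra_h\dvol^h .
\]
As $\mathcal L_Yh\to0$, this is $o(\tau)$ by the third estimate of Lemma~\ref{lem:est}. This proves \eqref{eq:cokerest}.

Now consider, for a function $\psi$ and a vector field $U$, the variation
\[
\Theta(\psi,U)=\bigl(\psi g_z,\ \mathcal L_Ug_z-\tfrac2{n-1}(\divg^{g_z}U)g_z\bigr).
\]
The second order operator $d\Phi_z\circ\Theta$ has principal part $\bigl(-\frac{n-1}2\Delta\psi,(\divg\mathcal L_Ug)\circ b_g\bigr)$. So it is elliptic, and so is $d\Phi_x\circ\Theta$ for $x$ near $z$. In particular, $\im d\Phi_z$ is closed and has a finite-dimensional complement $\mathcal E$. By Lemma~\ref{lem:coker}, the functionals $\la W,\cdot\ra_z$ separate the points of $\mathcal E$. Choose a finite-dimensional space $\mathcal V$ of smooth variations with $\im d\Phi_z=\im(d\Phi_z\circ\Theta)+d\Phi_z(\mathcal V)$, and define
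\[
A_x\colon H^2\oplus\mathcal V\oplus\mathcal E\to L^2,\qquad A_x(\zeta,v,\xi)=d\Phi_x(\Theta\zeta+v)-\xi .
\]
Then $A_z$ is surjective, and its kernel is a finite-dimensional space of smooth elements. On the $L^2$-orthogonal complement of this kernel, $A_x$ is invertible for $x$ near $z$, with uniformly bounded inverse. By elliptic regularity it is then also invertible between the higher Sobolev spaces, and the inverse is continuous in $x$ in each of these norms.

Put $(\zeta,v,\xi)=A_x^{-1}(\tau\eta-\ell_x)$ and $w(x)=\Theta\zeta+v$. Then $w(x)$ is smooth, continuous in $x$ and zero on $\maZ(M)$, and
\[
\ell_x+d\Phi_x(w)=\tau\eta+\xi,\qquad\|\zeta\|_{H^2}+|v|=O(\tau).
\]
For $W$ as above, $\la W,d\Phi_x(w)\ra_z=\la W,(d\Phi_x-d\Phi_z)(w)\ra_z=o(\tau)$. With \eqref{eq:cokerest} we get $\la W,\xi\ra_z=o(\tau)$. As $\mathcal E$ is finite-dimensional, $\|\xi\|_{C^0}=o(\tau)$. Since $\eta\in\maC^\circ$, the lemma follows.
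\end{proof}

\subsection{Deformations close to product data}

\begin{proposition}\label{prop:push}
Let $\maB\subseteq\Rf(M)$ be an open and closed set of scalar-rigid metrics. There are an open neighborhood $\maN\subseteq\maU\cap\Dec(M)$ of $\maZ(\maB)$ in $\Dec(M)$ and a continuous map $\Psi\colon\maN\times[-1,1]\to\Ini(M)$ such that:
\begin{enumerate}[{\rm(1)}]
\item $\maN\cap\tau^{-1}(0)=\maZ(\maB)$.
\item $\Psi(x,0)=x$ for all $x$, and $\Psi(z,s)=z_s$ for $z\in\maZ(\maB)$.
\item If $s\neq0$ and $s\tau(x)\geq0$, then $\Psi(x,s)\in\Decstr(M)$.
\item If in addition $(x,s)$ is close enough to $\maZ(\maB)\times\{0\}$, then $\Psi(x,s)\in\maN$ and $\tau(\Psi(x,s))$ has the sign of $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:est} gives (1) for a small neighborhood. The conditions in Lemma~\ref{lem:corr} are convex in $w$. So a partition of unity provides such a $w$ on a neighborhood of $\maZ(\maB)$. We set $\Psi(x,s)=x_s+sw(x)$, and (2) holds. By \eqref{eq:conf} and Taylor's formula,
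\[
\Phi(\Psi(x,s))=e^{-2sf}\Phi(x)+s\bigl(\ell_x+d\Phi_x(w)\bigr)+s^2\bigl(e^{-2sf}q_x+R(x,s)\bigr),
\]
where $\|R(x,s)\|_{C^0}\leq C(\|\ell_x\|_{C^0}+\|w\|_{C^2})$ for $|s|\leq1$, locally uniformly in $x$. The first summand lies in $\maC$. So does the second one if $s\tau(x)\geq0$; note that it vanishes if $\tau(x)=0$. As $\ell_x$ and $w$ vanish on $\maZ(\maB)$, the last bracket lies in $\maC^\circ$ after shrinking $\maN$. This proves (3).

For $(x,s)$ close to $\maZ(\maB)\times\{0\}$, the path $\Psi(x,ts)$, $t\in[0,1]$, stays in $\maN$. By (1) and (3), $\tau$ has no zero on it for $t>0$. This proves (4) if $\tau(x)\neq0$. It also shows that the sign of $\tau(z_s)$, for small $s$ of a given sign, is a locally constant function of $z\in\maZ(\maB)$. By \eqref{eq:Zparam} it suffices to compute it for $z=(h,0)$, where $z_s=(h,sh)$ and $\tau(z_s)=ns$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
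\section{Homotopy type and homotopy groups of \texorpdfstring{$\Dec(M)$}{the space of DEC initial data}}\label{sec:homotopy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The two sets $\{(g,cg)\in\Decstr(M)\mid\pm c\in\RR_{>0}\}$ are contractible, since each is given by a continuous lower bound for $\pm c$ over the space of metrics. Fix a point $x_\pm$ in each of them. The path components of $x_\pm$ in $\Decstr(M)$ are the components $C_\pm$ of \emph{expanding} and \emph{contracting} initial data. Their path components in $\Dec(M)$ are denoted by $\tilde C_\pm$.

We write $S\maB$ for the unreduced suspension, with $S\emptyset=S^0$. The symbol $\cup_{S^0}$ means that the two poles are attached at $x_+$ and $x_-$.

\subsection{The contribution of the product data}

\begin{theorem}\label{thm:attach}
Let $M$ be a closed connected manifold, and let $\maB\subseteq\Rf(M)$ be an open and closed set of scalar-rigid metrics. Then the inclusion of $\Dec(M)\setminus\maZ(\maB)$ extends to a homotopy equivalence
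\[
\bigl(\Dec(M)\setminus\maZ(\maB)\bigr)\cup_{S^0}S\maB\longrightarrow\Dec(M).
\]
\end{theorem}

\begin{proof}
Write $\maX=\Dec(M)$, $A=\maZ(\maB)$ and $\maX'=\maX\setminus A$. The set $A$ is closed by Theorem~\ref{thm:away}. Let $\maN$ and $\Psi$ be as in Proposition~\ref{prop:push}. Choose a continuous $\chi\colon\maX\to[0,1]$ with support in $\maN$ which equals $1$ near $A$. We cut $\maX$ open along $A$ by setting
\[
\check\maX=\bigl\{(x,\chi(x)\sign\tau(x))\bigm|x\in\maX'\bigr\}\cup\bigl(A\times\{\pm1\}\bigr)\subseteq\maX\times[-1,1],
\]
where the second entry is $0$ outside $\maN$. This set is closed, so the projection $\check\maX\to\maX$ is a quotient map. It identifies the two copies of $A$ and nothing else. We regard $\maX'$ as an open subset of $\check\maX$.

\emph{Step 1: the homotopy type of $\check\maX$.} For $t\in(0,1]$ we map $(x,\epsilon)\in\check\maX$ to $\Psi(x,t\epsilon)\in\maX'$, understood as $x$ outside $\maN$. For $t=0$ we take the identity. By Proposition~\ref{prop:push}(4) this is a continuous homotopy of $\check\maX$, and it preserves $\maX'$. So $\maX'\hookrightarrow\check\maX$ is a homotopy equivalence.

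The homotopy deforms the inclusion of $A\times\{\pm1\}$ into the map $(z,\pm1)\mapsto z_{\pm1}$. Scaling $f$ to zero in \eqref{eq:Zparam} deforms this map further into $(z,\pm1)\mapsto(h_z,\pm h_z)$, which takes values in the two contractible sets above. Thus the inclusion is homotopic to $(z,\pm1)\mapsto x_\pm$.

\emph{Step 2: the inclusion $A\times\{\pm1\}\hookrightarrow\check\maX$ is a cofibration.} As $\check\maX$ is metrizable, it suffices by \cite[Thm.~2]{St} to deform a neighborhood of $A\times\{\pm1\}$ into this set, within $\check\maX$ and keeping the set fixed. By \eqref{eq:Zparam} and Proposition~\ref{prop:ricciflat}, $A$ is an ANR. So there is a retraction $r$ from a neighborhood of $A$ in $\maN$ onto $A$. With any metric on $\maX$, put
\[
\sigma(x)=\Bigl(\operatorname{dist}(x,A)+\max_{|s|\leq1}\|\Psi(x,s)-r(x)_s\|_{C^2}\Bigr)^{1/3}.
\]
This function is continuous and vanishes exactly on $A$. For $(x,\epsilon)$ near $A\times\{\pm1\}$ we have $\epsilon=\pm1$, and we put $s=\epsilon\sigma(x)$. Consider the concatenation of three paths: from $x$ to $\Psi(x,s)$ along $\Psi$, then along the straight segment to $r(x)_s$, and then back to $r(x)$ along $\Psi$. It depends continuously on $(x,\epsilon)$ and is constant for $x\in A$. On the segment, \eqref{eq:conf} gives
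\[
\Phi=s^2e^{-2sf_{r(x)}}q_{r(x)}+O(|s|^3)
\]
in the $C^0$-norm, locally uniformly. So if $x\notin A$ is close enough to $A$, the interior of the path lies in $\Decstr(M)\cap\chi^{-1}(1)$. By Proposition~\ref{prop:push}(1), $\tau$ keeps the sign $\epsilon$ there. Hence the path, with the constant second entry $\epsilon$, lies in $\check\maX$. This is the required deformation.

\emph{Step 3: gluing.} By Step 2 and the gluing lemma, the map
\[
\check\maX\cup_{A\times\{\pm1\}}\bigl(A\times[-1,1]\bigr)\to\maX
\]
which collapses the cylinder to $A$ is a homotopy equivalence. Homotopic attaching maps give spaces that are homotopy equivalent relative to $\check\maX$. So by Step 1 we may replace the left hand side by $\check\maX\cup_{S^0}SA$, and then by $\maX'\cup_{S^0}SA$. Finally, $A\simeq\maB$.
\end{proof}

Together with Theorem~\ref{thm:away} we obtain:

\begin{corollary}\label{cor:type}
If all Ricci-flat metrics on $M$ are scalar-rigid, then
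\[
\Dec(M)\simeq\Decstr(M)\cup_{S^0}S\Rf(M).
\]
\end{corollary}

The assumption holds if $M$ has no metric of positive scalar curvature, for example for tori and for the $K3$ surface. By Proposition~\ref{prop:ricciflat} it also holds if every Ricci-flat metric on $M$ has a parallel spinor on a finite covering, and so in particular for $n\leq3$.

\subsection{The index difference for initial data sets satisfying DEC}
Let $M$ be spin, and let $\Inv(M)\subseteq\Ini(M)$ be the open set on which $\olDirac$ is invertible. We recall two properties of the index difference from \cite{Gl} and \cite[Sec.~6.3]{AG}. It factors through $\pi_k(\Inv(M))$. If $n\geq6$ and $M$ has a metric of positive scalar curvature, then it is non-trivial on $\pi_k(\Decstr(M),x_+)$ for all $k\geq1$ with $n+k\equiv0,1,2,4\bmod8$, and split surjective for $n+k\equiv1,2\bmod8$. The second property relies on \cite{BERW,CSS}.

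\begin{corollary}\label{cor:index}
Let $M$ be any closed connected spin manifold, $x\in\Decstr(M)$ and $k\geq1$. Then $\oladiff$ factors into homomorphisms
\[
\pi_k(\Decstr(M),x)\longrightarrow\pi_k(\Dec(M),x)\longrightarrow\KO^{-n-k}(\mathrm{pt}),
\]
where the first one is induced by the inclusion. In particular, if $n\geq6$ and $M$ has a metric of positive scalar curvature, then $\pi_k(\Dec(M),x_+)\neq0$ for $n+k\equiv0,1,2,4\bmod8$. For $n+k\equiv1,2\bmod8$ this group has a split surjection onto $\ZZ/2\ZZ$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:ricciflat} we may apply Theorem~\ref{thm:attach} to $\maB=\Rpar(M)$. By Theorem~\ref{thm:kernel}, $\Dec(M)\setminus\maZ(\maB)\subseteq\Inv(M)$. Taking a homotopy inverse and projecting the suspension to an interval, we get a map
\[
\Dec(M)\to\Inv(M)\cup_{S^0}[-1,1]
\]
whose restriction to $\Decstr(M)$ is homotopic to the inclusion. The target retracts onto the path component $\Inv_x$ of $x$ in $\Inv(M)$, because path components of $\Inv(M)$ are open. Indeed, if $x_+$ and $x_-$ both lie in $\Inv_x$, we map the interval to a path between them and the other components to a point. Otherwise we map the interval and the other components to a single point of $\Inv_x$, which is $x_\pm$ if $x_\pm\in\Inv_x$. After the change of base point given by the homotopy, we obtain a homomorphism $\pi_k(\Dec(M),x)\to\pi_k(\Inv(M),x)$ that is compatible with the two inclusions of $\Decstr(M)$.
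\end{proof}

\begin{example}
Closed simply connected manifolds with holonomy $\mathrm{SU}(3)$ or $G_2$ carry metrics of positive scalar curvature by Stolz' theorem \cite{Sto}. So $\Dec(M)$ has infinitely many non-trivial homotopy groups, although $\olDirac$ is not invertible on all of $\tilde C_+$.
\end{example}

\begin{remark}
Gicquaud and Gl\"ockle \cite[Thm.~1.1]{GG} construct non-trivial homotopy groups of the space of vacuum initial data, in the same degrees. They assume that $M$ carries no initial data with a parallel spinor. In their proof this assumption serves to factor $\oladiff$ through $\pi_k(\Dec(M))$, which Corollary~\ref{cor:index} provides in general.
\end{remark}

\subsection{Application to general relativity}
A spacetime satisfying DEC that evolves from a big bang to a big crunch yields a path in $\Dec(M)$ between $\tilde C_+$ and $\tilde C_-$, see \cite[Sec.~6.4]{AG}. For the strict condition it is known that $C_+\neq C_-$ if $M$ is spin with non-zero $\alpha$-invariant. If $M$ is simply connected and $n\geq5$, then $C_+=C_-$ if and only if $M$ has a metric of positive scalar curvature \cite[Cor.~6.14]{AG}.

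\begin{corollary}\label{cor:pi0}
For every closed connected manifold $M$, we have $\tilde C_+=\tilde C_-$ if and only if $C_+=C_-$ or $M$ carries a Ricci-flat metric. In particular:
\begin{itemize}
\item If $M$ is spin with $\alpha(M)\neq0$, then $\tilde C_+=\tilde C_-$ if and only if $\Rpar(M)\neq\emptyset$.
\item If $M$ is simply connected and $n\geq5$, then $\tilde C_+=\tilde C_-$ if and only if $M$ has a metric of non-negative scalar curvature.
\end{itemize}
\end{corollary}

\begin{proof}
If $\scal^h\geq0$, the path $s\mapsto(h,sh)$ joins $\tilde C_-$ and $\tilde C_+$. If $M$ has no Ricci-flat metric, then $\pi_0(\Decstr(M))\to\pi_0(\Dec(M))$ is bijective by Theorem~\ref{thm:away}. Finally, if $\alpha(M)\neq0$, every Ricci-flat metric has a non-zero harmonic spinor, and this spinor is parallel.
\end{proof}

\subsection*{Concluding remark}
One case is not settled here. If $M$ carries a Ricci-flat metric that is a limit of metrics of positive scalar curvature, then Corollary~\ref{cor:type} does not apply, and we have not determined the full homotopy type of $\Dec(M)$ in terms of $\Decstr(M)$. We know of no such metric; it could not have a parallel spinor on any finite covering. Theorems~\ref{thm:kernel}, \ref{thm:conj} and~\ref{thm:away} and Corollaries~\ref{cor:index} and~\ref{cor:pi0} do not depend on this question.

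\end{document}
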